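\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
{\large\bf $q$-Deformed Bending Flows and Hives}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We deform the quantum bending Hamiltonians to $U_q(\gl_r)$, for every rank
and any number of sites, and prove that they commute. For $q\ge10\sqrt r$
their joint spectrum is simple on the highest vectors of every tensor product
of finite-dimensional irreducible modules. The eigenvalues are $q^{2h}$, up
to a relative error $10r/q^2$, where $h$ runs over Knutson--Tao hives. The
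limit $q\to1$ gives the known quantisation. In that limit we show that the
uncorrected traces of Falqui and Musso commute up to degree five, but not in
degree six.
\end{abstract}

\section{Introduction: Bending Flows, Gaudin Algebras and Hives}

The lengths of the diagonals drawn from one vertex of a polygon in ${\bf R}^3$
form an integrable system, the bending system of Kapovich and Millson
\cite{KM}. Its quantum Hamiltonians are the Casimirs of the partial sums of
$N$ spins \cite{BR}, and their joint spectrum is labelled by the lattice
points that obey the triangle inequalities. In higher rank the sides become
$r\times r$ matrices $A_1,\dots,A_N$, and the Hamiltonians are the spectral
invariants of the Lax matrices \cite{FM03}
\begin{equation}\label{lax}
L_a=x\,(A_1+\dots+A_{a-1})+y\,A_a,\qquad a=2,\dots,N .
\end{equation}
Falqui and Musso \cite{FM06} proved that the traces $\Tr L_a^m$ with $m\le3$
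still commute when the entries of the $A_i$ are read as generators of an
enveloping algebra. This settles the case of $su(3)$. They expected
commutativity in all degrees.

A quantisation in every rank was then obtained by Chervov, Falqui and Rybnikov
\cite{CFR}. Their algebra is generated by $N-1$ copies of the two-point Gaudin
algebra $\cG\subset U(\gl_r)^{\otimes2}$, one for each matrix (\ref{lax}).
Yakimova \cite{Y} showed that $\cG$ is generated by symmetrised invariants.
The spectrum is simple on highest vectors \cite{MTV,Ry}, and the monodromy of
Gaudin eigenvectors is described by crystals \cite{HKRW}. The eigenvalues
themselves are given implicitly, by Bethe equations or by opers without
monodromy. All these results concern the undeformed enveloping algebra. The
quantum group version is known for $r=2$ \cite{BR,MR}. For $U_q(su(3))$, the
study of the invariant operators on a twofold tensor product is proposed as a
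problem in \cite{CPV}.

We address three questions.
\begin{description}
\item{A)} Does the complete bending system deform to $U_q(\gl_r)$?
\item{B)} Can the lattice points of a polytope be read off from its
eigenvalues, as they can for polygons?
\item{C)} Up to which degree do the uncorrected traces commute?
\end{description}

The polytope in B is that of hives. Let $\la,\mu,\nu\in{\bf Z}^r$ be dominant
weights. A {\em hive} with boundary $(\la,\mu,\nu)$ is an array of integers
$h(m,i)$, $0\le i\le m\le r$, with
\[
h(m,0)=\sum_{a\le m}\la_a,\qquad h(r,i)=|\la|+\sum_{a\le i}\mu_a,\qquad
h(m,m)=\sum_{a\le m}\nu_a ,
\]
such that, writing $\Lambda_{ma}=h(m,a)-h(m,a-1)$,
\begin{gather}
\Lambda_{m+1,a}\ge\Lambda_{ma}\ge\Lambda_{m+1,a+1},\label{hive1}\\
h(m,i)+h(m,i+1)\ge h(m-1,i)+h(m+1,i+1).\label{hive2}
\end{gather}
Thus $\Lambda$ is a Gelfand--Tsetlin pattern with top row $\mu$ and weight
$\nu-\la$. The number of hives equals the multiplicity of $V_\nu$ in
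$V_\la\otimes V_\mu$ \cite{KT}. For
$\mathcal H=V_{\mu^{(1)}}\otimes\dots\otimes V_{\mu^{(N)}}$, a {\em chain of
hives} is a sequence $h^{(2)},\dots,h^{(N)}$ in which $h^{(a)}$ has boundary
$(\nu^{(a-1)},\mu^{(a)},\nu^{(a)})$ and $\nu^{(1)}=\mu^{(1)}$. There is one
hive for each triangle of the polygon.

Formula (\ref{H}) below defines elements $H^{(a)}_{m,i}$ of
$U_q(\gl_r)^{\otimes N}$, one for each entry of such a chain. They answer A
and B.

\begin{theorem}\label{main}
Let $r,N\ge2$, $q>0$, $q\ne1$, and let the highest weights $\mu^{(a)}$ be
arbitrary.

1) The $H^{(a)}_{m,i}$ act on $\mathcal H$ as positive self-adjoint operators.
They commute with $U_q(\gl_r)$ and with one another.

2) If $q\ge10\sqrt r$, their joint eigenspaces are in bijection with the
chains of hives. The eigenspace of a chain is an irreducible module of highest
weight $\nu^{(N)}$, and the eigenvalues on it satisfy
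\begin{equation}\label{est}
\Big|\,q^{-2h^{(a)}(m,i)}\,E^{(a)}_{m,i}-1\Big|\le\frac{10\,r}{q^2}.
\end{equation}
For given $\mathcal H$, the joint eigenspaces are irreducible for all but
finitely many $q>0$.

3) After a linear change of generators and division by central factors, the
Hamiltonians tend to generators of the algebra of \cite{CFR} as $q\to1$. The
decomposition in 2) continues analytically to all $q>0$, and at $q=1$ it
diagonalises that algebra.
\end{theorem}

Neither the threshold nor the error in 2) depends on $N$ or on the highest
weights. The hive of an eigenvector is found by rounding
$\log_{q^2}E^{(a)}_{m,i}$ to the nearest integer. We do not know whether
exceptional values of $q$ below the threshold actually occur.

For C, let $A,B$ be the matrices of generators of the two factors of
$U(\gl_r)^{\otimes2}$, and let $L=xA+yB$.

\begin{theorem}\label{traces}
The algebra $\cG$ contains the coefficients of $\Tr L^m$ for $m\le5$, and
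those of
\begin{equation}\label{six}
\Tr L^6-\tfrac12\,x^2y^2(x-y)^2\,\Tr(AB-BA)^2 .
\end{equation}
For $r\ge3$ the coefficients of $\Tr L^6$ do not all commute with those of
$\Tr L^3$. Hence the uncorrected $su(r)$ Hamiltonians $\Tr L_a^m$, $m\le r$,
commute if and only if $r\le5$.
\end{theorem}

A failure in degree six was found earlier for the argument shift model
\cite{CRT}, which is a contraction of the present one.

Several ideas used below come from other work. Speyer \cite{Sp} discovered
that, for positive definite matrices, the logarithms of the coefficients of
$\det(xX+yY+zZ)$ lie within bounded distance of a real hive. Our Hamiltonians
quantise these coefficients, and (\ref{est}) is a quantum form of his theorem.
A classical integrable system on pairs of matrices with prescribed eigenvalues
is constructed in \cite{KO}. The passage from invariant operators to twisted
transfer matrices has precedents in invariant closed spin chains \cite{KZ} and,
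at $q=1$, in \cite{IKR}. The degeneration of transfer matrices to the
Gelfand--Tsetlin algebra goes back to \cite{NO}. The main new step is in
Section 3: the hive inequalities keep an eigenvalue close to its
Gelfand--Tsetlin value along the whole degeneration.

\section{Deformation of the bending Hamiltonians}

Put $Q=q^2$. Let $W={\bf C}^r$ have basis $v_1,\dots,v_r$, and let
\[
R=q\sum_aE_{aa}\otimes E_{aa}+\sum_{a\ne b}E_{aa}\otimes E_{bb}
+(q-q^{-1})\sum_{a<b}E_{ab}\otimes E_{ba}.
\]
The algebra $U=U_q(\gl_r)$ is generated by the entries of an upper triangular
matrix $T^+=(t^+_{ab})$ and a lower triangular matrix $T^-=(t^-_{ab})$, with
$t^+_{aa}=(t^-_{aa})^{-1}$ and
\begin{equation}\label{rtt}
RT^\pm_1T^\pm_2=T^\pm_2T^\pm_1R,\qquad RT^+_1T^-_2=T^-_2T^+_1R .
\end{equation}
Subscripts label copies of $W$, and bracketed subscripts label sites. The
coproduct is $\Delta T^\pm=T^\pm_{[1]}T^\pm_{[2]}$. On a vector of weight
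$\beta$, $t^-_{aa}$ acts as $q^{\beta_a}$. Highest vectors are killed by the
$t^+_{ab}$ with $a<b$. The element $K=\prod_at^-_{aa}$ is central.

We use the standard representation theory of $U$ \cite{KS}. In particular, in
the orthonormal Gelfand--Tsetlin basis of $V_\la$ the generators are analytic
in $q>0$, and $(T^+)^\dagger=(T^-)^{-1}$ on $W\otimes V_\la$. The last relation
passes to tensor products.

Let $\check R$ be $R$ followed by the flip. It is a symmetric matrix with
eigenvalues $q$ and $-q^{-1}$. For $I=\{a_1<\dots<a_m\}$ set
\[
\eps_I=\sum_{\sigma\in S_m}(-q)^{-{\rm inv}\,\sigma}\,
v_{a_{\sigma(1)}}\otimes\dots\otimes v_{a_{\sigma(m)}},\qquad
d_m=\sum_{\sigma\in S_m}Q^{-{\rm inv}\,\sigma},
\]
and $\eps=\eps_{\{1,\dots,r\}}$. Then
$P_m=d_m^{-1}\sum_I|\eps_I\rangle\langle\eps_I|$ is the orthogonal projector
onto the subspace of $W^{\otimes m}$ where every $\check R_{p,p+1}$ equals
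$-q^{-1}$.

We replace the Lax matrix by three matrices over $U\otimes U$:
\[
X=T^-_{[1]}T^-_{[2]},\qquad Y=T^-_{[1]}T^+_{[2]},\qquad Z=T^+_{[1]}T^+_{[2]}.
\]
Order them by $X<Y<Z$. Relations (\ref{rtt}) give
\begin{equation}\label{exch}
\check R\,M_1M'_2\,\check R^{-1}=M'_1M_2\qquad\text{for } M\ge M'.
\end{equation}
Hence the multilinear form
$\cD(M^1,\dots,M^r)=\langle\eps|M^1_1\cdots M^r_r|\eps\rangle$ is symmetric on
the span of $X,Y,Z$. Writing $X^{(i)}$ for $i$ arguments equal to $X$, we
define
\begin{equation}\label{H}
H_{m,i}=\frac{K\otimes K}{d_i\,d_{m-i}\,d_{r-m}}\;
\cD\big(X^{(i)},Y^{(m-i)},Z^{(r-m)}\big),\qquad 0\le i\le m\le r .
\end{equation}
The Hamiltonian $H^{(a)}_{m,i}$ is $(\Delta^{(a-1)}\otimes{\rm id})H_{m,i}$,
acting on the first $a$ sites. Here $\Delta^{(a)}:U\to U^{\otimes a}$ is the
iterated coproduct.

\medskip\noindent{\em Invariance.} The first identity we need is
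\begin{equation}\label{inv}
[H_{m,i},\Delta(U)]=0 .
\end{equation}
Let $F=M^1_1\cdots M^m_m$, with factors in the span of $X,Y,Z$. Take an extra
copy of $W$ labelled $0$, and put ${\bf R}=R_{0m}\cdots R_{01}$ and
${\bf R}'=R_{10}\cdots R_{m0}$. Repeated use of (\ref{exch}) yields
\begin{equation}\label{train}
{\bf R}\,Z_0F=FZ_0\,{\bf R},\qquad {\bf R}'FX_0=X_0F\,{\bf R}' .
\end{equation}
By the Yang--Baxter equation, ${\bf R}$ and ${\bf R}'$ commute with the
$\check R_{p,p+1}$, $1\le p<m$, and so with $P_m$. For $m=r$ they act
diagonally on $W\otimes\eps$, because they preserve weights. They are
triangular in the space $0$, with diagonal entries
$(q^{E_{aa}})^{\otimes r}$, so both act there as the scalar $q$. Placing
(\ref{train}) between $\langle\eps|$ and $|\eps\rangle$ shows that $H_{m,i}$
commutes with the entries of $Z=\Delta T^+$ and $X=\Delta T^-$. This is
(\ref{inv}).

For $b>a$, the element $H^{(b)}_{m',i'}$ lies in
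$\Delta^{(a)}(U)\otimes U^{\otimes(N-a)}$. By (\ref{inv}), Hamiltonians of
different triangles commute. We may now restrict to two sites and to
$V_\la\otimes V_\mu$.

\medskip\noindent{\em Positivity.} The products $T^\mp_1\cdots T^\mp_r$ commute
with $P_r$, and by triangularity they act on $\eps$ as $K^{\pm1}$. Put
${\bf a}=(T^+_{m+1}\cdots T^+_r)_{[1]}$ and
${\bf b}=(T^-_1\cdots T^-_i)_{[2]}$. Extracting such a product on the left at
the first site, and on the right at the second, we get
\[
d_i\,d_{m-i}\,d_{r-m}\,H_{m,i}=K_{[1]}^2\,
\langle\eps|\,{\bf a}^\dagger{\bf a}\;{\bf b}{\bf b}^\dagger|\eps\rangle .
\]
The operators ${\bf a}$ and ${\bf b}$ are invertible and act on disjoint tensor
factors. So $H_{m,i}$ is positive and self-adjoint.

\medskip\noindent{\em Hamiltonians of one triangle.} Let $T(u)=T^--uT^+$ and
\[
F_m(u)=T_1(u)\,T_2(Qu)\cdots T_m(Q^{m-1}u).
\]
Let $\Sigma_p\subset W^{\otimes m}$ be the $q$-eigenspace of
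$\check R_{p,p+1}$. Since $T^-_1T^+_2=\check RT^+_1T^-_2\check R^{-1}$, we have
$P_2F_2(u)(1-P_2)=0$. Hence $F_m(u)$ preserves each $\Sigma_p$, and so it
preserves $\ker P_m=\sum_p\Sigma_p$ and ${\rm Sym}^m=\bigcap_p\Sigma_p$. For a
numerical diagonal matrix $C$, define operators on $V_\mu$ by
\[
\cT_m(u)={\rm tr}_{W^{\otimes m}}\,P_mC^{\otimes m}F_m(u),\qquad
\cS_m(u)={\rm tr}_{{\rm Sym}^m}\,C^{\otimes m}F_m(u),
\]
with $\cT_0=\cS_0=1$. The $\cT_m(u)$ are the fused transfer matrices of a
one-site XXZ chain with twist $C$. They preserve weight spaces. It is a
standard consequence of fusion that $[\cT_m(u),\cT_{m'}(u')]=0$ for every fixed
diagonal $C$ (see \cite{KRS,CFRS}).

For any $\la\in{\bf Z}^r$ let $M_\la^\vee$ be the contragredient Verma module.
Let $\pi:M^\vee_\la\otimes V_\mu\to V_\mu$ take the component along its vector
of weight $\la$. As $M^\vee_\la$ is coinduced, Frobenius reciprocity shows that
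$\pi$ maps the highest vectors of weight $\nu$ isomorphically onto the weight
space $V_\mu[\nu-\la]$. Under this identification we claim that
\begin{equation}\label{red}
\sum_{i=0}^m(-u)^{m-i}Q^{-\binom i2}H_{m,i}=\cT_m(u),\qquad
C={\rm diag}\big(q^{\la_a+\nu_a}Q^{1-a}\big).
\end{equation}

Indeed, $Z$ acts on a highest vector of weight $\nu$ as
${\rm diag}(q^{-\nu_a})$. Also $\pi X={\rm diag}(q^{\la_a})T^-\pi$ and
$\pi Y={\rm diag}(q^{\la_a})T^+\pi$. Expand
\[
\eps=\sum_{|I|=m}(-q)^{-{\rm inv}\,I}\eps_I\otimes\eps_{I^c},\qquad
{\rm inv}\,I=\sum_{a\in I}(a-1)-\binom m2 ,
\]
and contract the last $r-m$ copies of $W$ in (\ref{H}). This gives
\[
H_{m,i}=\frac{Q^{\binom m2}d_m}{d_i\,d_{m-i}}\;
\tr P_mC^{\otimes m}\,T^-_1\cdots T^-_i\,T^+_{i+1}\cdots T^+_m .
\]
The trace does not depend on the order of the signs, for the same reason that
$\cD$ is symmetric. Its coefficient in $\cT_m(u)$ is therefore $(-u)^{m-i}$
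times
\[
e_{m-i}(1,Q,\dots,Q^{m-1})=Q^{\binom m2-\binom i2}\frac{d_m}{d_i\,d_{m-i}},
\]
where $e_k$ is the elementary symmetric function. This proves (\ref{red}).

For dominant $\la$ we have $V_\la\subset M_\la^\vee$. So the $H_{m,i}$ commute
on the highest vectors of $V_\la\otimes V_\mu$, and by (\ref{inv}) on the whole
module. Part 1) of Theorem \ref{main} is proved.

\section{Spectrum of the bending Hamiltonians}

We shall construct one eigenvector for each hive, by following the eigenvalues
of the $\cT_m(u)$ as the twist $C$ varies. Three values are known exactly. On
$V_\mu[\beta]$ write $C={\rm diag}(c_aq^{\beta_a})$. Triangularity of $T^\pm$
gives the two extreme coefficients:
\begin{equation}\label{ends}
\cT_m(u)=e_m(c_1Q^{\beta_1},\dots,c_rQ^{\beta_r})+\dots
+(-u)^mQ^{\binom m2}e_m(c).
\end{equation}
Next, $\cT_m(u)$ is the sum over $|I|=m$ of the minors
$d_m^{-1}\langle\eps_I|F_m(u)|\eps_I\rangle$, with coefficients
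$\prod_{a\in I}C_{aa}$. For $I=\{1,\dots,m\}$ the minor is the quantum
determinant
$\langle\eps_I|F_m(u)|v_1\otimes\dots\otimes v_m\rangle$, which is central in
$U_q(\gl_m)$. Evaluation on a highest vector shows that its eigenvalue on the
Gelfand--Tsetlin vector with pattern $\Lambda$ is
\begin{equation}\label{gt}
\prod_{a=1}^m\big(q^{\Lambda_{ma}}-u\,Q^{a-1}q^{-\Lambda_{ma}}\big),
\quad\text{with roots } Q^{\ell_{ma}},\quad \ell_{ma}=\Lambda_{ma}-a+1 .
\end{equation}
In particular, $\cT_r(u)$ is a scalar polynomial with roots $Q^{\mu_a-a+1}$.

\medskip\noindent{\em A difference equation.} The following statement is a
difference analogue of the absence of monodromy of Gaudin opers \cite{FFR}.

\medskip\noindent{\bf Lemma 1.} {\em Let $\tau_0,\dots,\tau_r$ be a joint
eigenvalue of $\cT_0,\dots,\cT_r$ on $V_\mu$. For $1\le k\le r$, the equations
\begin{equation}\label{baxter}
\sum_{j=0}^r(-1)^j\,\tau_j(Q^n)\,g(n+j)=0,\qquad n\in{\bf Z},\ n\le\mu_1,
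\end{equation}
have $k$ independent solutions $g$ supported in $\mu_r<n\le\mu_1+k$.}

\medskip
We start from the Wronski relation
\begin{equation}\label{wr}
\sum_{j}(-1)^j\,\cT_j(u)\,\cS_{m-j}(Q^ju)=0,\qquad m\ge1 .
\end{equation}
It is a form of the quantum MacMahon theorem, and we recall its proof by the
method of \cite{HL}. The spaces
$(W^{\otimes j}/\ker P_j)\otimes{\rm Sym}^{m-j}$, with the maps induced by the
identity of $W^{\otimes m}$, form the Koszul complex of the quantum exterior
algebra, which is exact. Since $C^{\otimes m}F_m(u)$ preserves every
$\Sigma_p$, it acts on this complex tensored with $V_\mu$. The alternating sum
of its partial traces vanishes, and this is (\ref{wr}).

We next show that
\begin{equation}\label{van}
\cS_{p-n}(Q^n)=0\ \text{ on } V_\mu\qquad\text{if } n\le\mu_r,\ p>\mu_1 .
\end{equation}
Let $m=p-n$, and let $F$ be the restriction of $F_m(Q^n)$ to
${\rm Sym}^m\otimes V_\mu$. The weight spaces of ${\rm Sym}^m$ are lines. Let
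$F_{\alpha\beta}\in{\rm End}\,V_\mu$ be the entries of $F$ in a weight basis,
and let $o$ be the weight of $v_1^{\otimes m}$. Then
\[
F_{oo}=\prod_{l=n}^{p-1}\big(t^-_{11}-Q^l\,t^+_{11}\big)=0,
\]
because $t^-_{11}$ is diagonalisable with eigenvalues $q^l$,
$\mu_r\le l\le\mu_1$. Relations (\ref{train}) hold with $T^-,T^+$ in place of
$X,Z$. For $b=a+1$, their entries $(b,a)$ and $(a,b)$ in the space $0$ read
\begin{align*}
{\bf R}'_{ba}F\,t^-_{aa}+{\bf R}'_{bb}F\,t^-_{ba}
&=t^-_{ba}F\,{\bf R}'_{aa}+t^-_{bb}F\,{\bf R}'_{ba},\\
({\bf R}_{aa}t^+_{ab}+{\bf R}_{ab}t^+_{bb})F
&=F(t^+_{aa}{\bf R}_{ab}+t^+_{ab}{\bf R}_{bb}).
\end{align*}
On ${\rm Sym}^m$, ${\bf R}_{ab}$ replaces one $v_a$ by $v_b$ and
${\bf R}'_{ba}$ does the reverse, with nonzero coefficients whenever the
replacement is possible. The diagonal entries of ${\bf R},{\bf R}'$ act
diagonally. Apply the first relation to $v_1^{\otimes m}$, which is killed by
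${\bf R}'_{ba}$. It shows that $F_{\alpha o}=0$ implies $F_{\alpha' o}=0$,
where $\alpha'$ is $\alpha$ lowered by a simple root. So the column $o$ of $F$
vanishes. The second relation shows that if the column $\alpha$ vanishes, so
does the column $\alpha'$. Hence $F=0$, and (\ref{van}) follows.

Now take a joint eigencovector $\phi$ with eigenvalue $\tau$, and a vector $v$
with $\phi(v)=1$. For $\mu_1<p\le\mu_1+k$ put
$g_p(n)=\phi(\cS_{p-n}(Q^n)v)$ if $n\le p$, and $g_p(n)=0$ otherwise. These
functions solve (\ref{baxter}) by (\ref{wr}), and have the required support by
(\ref{van}). They are independent since $g_p(p)=1$. Lemma 1 is proved.

\medskip\noindent{\em Confinement of the roots.} For the rest of this section
$Q\ge100r$. Fix a hive $h$ with boundary $(\la,\mu,\nu)$, and let $\ell_{ma}$
be the integers (\ref{gt}) of its pattern. They decrease strictly with $a$.
For a permutation $\sigma$, a weight $\beta$ and a real $s\ge0$, consider the
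$\cT_m(u)$ on $V_\mu[\beta]$ with
\begin{equation}\label{path}
c_{\sigma(a)}=Q^{\la_a-(1+s)(a-1)} .
\end{equation}
The twist in (\ref{red}) is the case $\sigma={\rm id}$, $\beta=\nu-\la$, $s=0$.
Consecutive exponents in (\ref{path}) decrease by at least $1$. So by
(\ref{ends}) every joint eigenvalue has the form
\begin{equation}\label{tau}
\tau_m(u)=\kappa_m\,Q^{h(m,0)-s\binom m2}\prod_{a=1}^m(\xi_{ma}-u),
\end{equation}
where $1\le\kappa_m\le\kappa:=\prod_{l\ge1}(1-Q^{-l})^{-1}\le1+2/Q$. Put
\[
\delta_{ma}=|\xi_{ma}Q^{-\ell_{ma}}-1|,\qquad \eta=\frac1{10r}.
\]
By (\ref{gt}) we may take $\delta_{ra}=0$.

\medskip\noindent{\bf Lemma 2.} {\em If the roots can be numbered so that all
$\delta_{ma}\le\eta$, then all $\delta_{ma}\le9/Q<\eta$.}

\medskip
The idea is to rescale $g$ so that the term $j=k$ dominates (\ref{baxter}).
Define
\begin{align*}
\theta_m(n)&=h(m,0)-s\tbinom m2+\sum_{a=1}^m\max(\ell_{ma},n)\\
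&=-s\tbinom m2+\max_{0\le i\le m}\Big[h(m,i)-\tbinom i2+(m-i)n\Big],
\end{align*}
and $\rho_m(n)=|\tau_m(Q^n)|\,Q^{-\theta_m(n)}$. A root with $\ell_{ma}\ne n$
contributes to $\rho_m(n)$ a factor within $\eta+Q^{-|\ell_{ma}-n|}$ of $1$.
These deviations add up to at most $r\eta+2/(Q-1)<0.111$. Therefore
$\rho_m(n)\le8/7$ always, and
\begin{equation}\label{rho}
\rho_m(n)\ge\tfrac78\ \text{ if } n\notin\{\ell_{m1},\dots,\ell_{mm}\},\qquad
\rho_m(\ell_{ma})\ge\tfrac78\,\delta_{ma}.
\end{equation}

The hive conditions enter through the inequality
\begin{equation}\label{conc}
\theta_j(n)+\theta_j(n-1)\ge\theta_{j-1}(n)+\theta_{j+1}(n-1)+1,
\qquad 1\le j<r .
\end{equation}
The terms in $s$ add $s$ to the difference of the two sides, so take $s=0$.
The maxima on the right are attained at $i=\#\{a:\ell_{j-1,a}\ge n\}$ and
$i'=\#\{a:\ell_{j+1,a}\ge n\}$. By (\ref{hive1}),
$\ell_{j+1,a}\ge\ell_{j-1,a}\ge\ell_{j+1,a+2}$, so $i'$ is $i$, $i+1$ or $i+2$.
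In these three cases, bound the two maxima on the left from below using the
indices $(i,i)$, $(i,i+1)$ and $(i+1,i+1)$ respectively. Each time, the terms
not involving $h$ supply exactly the required $1$. What remains is
\begin{align*}
2h(j,i)&\ge h(j-1,i)+h(j+1,i),\\
h(j,i)+h(j,i+1)&\ge h(j-1,i)+h(j+1,i+1),\\
2h(j,i+1)&\ge h(j-1,i)+h(j+1,i+2).
\end{align*}
The middle line is (\ref{hive2}). The other two follow from it and from
$\Lambda_{j+1,i+1}\ge\Lambda_{j,i+1}\ge\Lambda_{j+1,i+2}$. This proves
(\ref{conc}).

Put $D_j(p)=\theta_j(p-j)-\theta_{j-1}(p-j)$. Then (\ref{conc}) says that
$D_j(p)\ge D_{j+1}(p)+1$. Fix $1\le a\le k<r$, and choose
$w:{\bf Z}\to{\bf R}$ with
\[
w(p-1)-w(p)=\tfrac12\big(D_k(p)+D_{k+1}(p)\big).
\]
When $j-1$ is replaced by $j$, the quantity $\theta_j(n)+w(n+j)$ changes by
$D_j-\frac12(D_k+D_{k+1})$, evaluated at $n+j$. This is at least $\frac12$ for
$j\le k$, and at most $-\frac12$ for $j>k$. So for a solution $g$ of
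(\ref{baxter}), the function $G=|g|\,Q^{-w}$ satisfies
\begin{equation}\label{dom}
\rho_k(n)\,G(n+k)\le\frac87\sum_{j\ne k}q^{-|j-k|}G(n+j)
\le\frac78\cdot\frac3q\,\max_{p\ne n+k}G(p)
\end{equation}
for all $n\le\mu_1$. The last step uses $q\ge14$.

By Lemma 1 there is a nonzero solution, supported in $\mu_r<p\le\mu_1+k$, that
vanishes at the $k-1$ points $\ell_{kb}+k$ with $b\ne a$. Normalise it by
$\max G=1$. By (\ref{rho}) and (\ref{dom}), $G(p)\le3/q$ for every
$p\ne\ell_{ka}+k$. Hence $G(\ell_{ka}+k)=1$. Now (\ref{rho}) and (\ref{dom})
at $n=\ell_{ka}$ give $\delta_{ka}\le(3/q)^2$. Lemma 2 is proved.

\medskip\noindent{\em Counting eigenvalues.} Call a joint eigenvalue
{\em close to $h$} if its roots can be numbered so that all
$\delta_{ma}<\eta$. This is an open condition on the normalised polynomials
$\prod_a(\xi_{ma}-u)$. By Lemma 2, no joint eigenvalue lies on the boundary of
the open set it defines. The joint spectrum of commuting matrices, counted
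with algebraic multiplicity, depends continuously on the matrices. Hence
{\em for fixed $\sigma$ and $\beta$, the number of joint eigenvalues close to
$h$ does not depend on $s\ge0$.} We use this twice.

First take $\sigma={\rm id}$ and $\beta=\nu-\la$. As $s\to\infty$, the minor
with $I=\{1,\dots,m\}$ dominates $\cT_m(u)$, and the normalised joint spectrum
tends to the one given by (\ref{gt}). Exactly one Gelfand--Tsetlin pattern is
close to $h$, namely its own. So there is an eigenvalue close to $h$ at $s=0$.
By (\ref{red}) it gives a joint eigenvector
$\psi_h\in M^\vee_\la\otimes V_\mu$ of the $H_{m,i}$, which is a highest
vector of weight $\nu$.

We must show that $\psi_h\in V_\la\otimes V_\mu$. The dual of the usual
presentation of $V_\la$ is an exact sequence
\[
0\to V_\la\to M_\la^\vee\to\bigoplus_{b=1}^{r-1}M^\vee_{\la[b]},
\]
where $\la[b]$ is $\la$ with $(\la_b,\la_{b+1})$ replaced by
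$(\la_{b+1}-1,\la_b+1)$. Suppose that $\psi_h$ has a nonzero image in
$M^\vee_{\la[b]}\otimes V_\mu$. The image is a highest vector with the same
eigenvalues. By (\ref{red}) for $\la[b]$, an eigenvalue close to $h$ then
occurs for $\sigma=(b,b+1)$, $\beta'=\nu-\la[b]$ and $s=0$. So one occurs for
every $s$. By (\ref{ends}), as $s\to\infty$,
\[
\prod_{a=1}^b\xi_{ba}\,Q^{-\ell_{ba}}\ \longrightarrow\
Q^{\beta'_{b+1}-(\nu_b-\la_b)}=Q^{\nu_{b+1}-\nu_b-1}\le Q^{-1}.
\]
But closeness to $h$ makes the modulus of this product at least
$(1-\eta)^r\ge0.9$. This contradiction shows that
$\psi_h\in V_\la\otimes V_\mu$.

The discs $|\xi Q^{-\ell}-1|\le\eta$, $\ell\in{\bf Z}$, are disjoint, so
different hives give different joint eigenvalues. The vectors $\psi_h$ are
therefore independent. By \cite{KT} their number is the multiplicity of
$V_\nu$, so they form a basis of the highest vectors of weight $\nu$.

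It remains to estimate the eigenvalues. By (\ref{red}) and (\ref{tau}),
\[
E_{m,i}=\kappa_m\,Q^{h(m,0)+\binom i2}\,e_i(\xi_{m1},\dots,\xi_{mm}).
\]
The number $e_i(Q^{\ell_{m1}},\dots,Q^{\ell_{mm}})$ equals
$Q^{h(m,i)-h(m,0)-\binom i2}$ times a factor in $[1,\kappa]$. By Lemma 2, and
since $\delta_{ra}=0$,
\[
|Q^{-h(m,i)}E_{m,i}-1|\le\kappa^2(1+9/Q)^{r-1}-1\le e^{9r/Q}-1\le10r/Q .
\]
This is (\ref{est}) for $N=2$. For general $N$ we add one site at a time. Each
joint eigenspace on the first $a-1$ sites is an irreducible module, and we
apply the two-site result to its tensor product with $V_{\mu^{(a)}}$. By
(\ref{est}), the eigenvalues determine the chain of hives.

Finally, in a suitable basis the Hamiltonians act on the highest vectors of
$\mathcal H$ by matrices rational in $q$. By what we have proved, some real
linear combination $H_*$ of them has a discriminant that is not identically
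zero. Its spectrum on highest vectors is then simple for all but finitely many
$q$. Part 2) of Theorem \ref{main} is proved.

\section{The undeformed limit and the trace Hamiltonians}

Let $L=xA+yB$ and $\partial=x^2\partial_x+y^2\partial_y$. We use two known
facts about the commutative algebra $\cG$. It is generated by the coefficients
of Talalaev's operator $\tr P_r(\partial+L_1)\cdots(\partial+L_r)$, with $P_r$
taken at $q=1$. It also contains the coefficients of
$\Tr(\partial+L)^m\cdot1$ for all $m$. These are the two theorems of
\cite[Section 3]{CM}, transported by $e_{ab}[-k]\mapsto x^kA_{ab}+y^kB_{ab}$,
together with the fact that $\cG$ does not depend on the two marked points
\cite{CFR}.

As $q\to1$ we have $T^\pm\to1$, while $(T^--T^+)/(q-q^{-1})$ tends to the
matrix of generators of $\gl_r$. Set
\[
J_{ab}=(q-q^{-1})^{-a-b}\,\cD\big((Y-Z)^{(a)},(X-Y)^{(b)},Y^{(r-a-b)}\big),
\qquad a+b\le r .
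\]
Since $\cD$ is symmetric, the $J_{ab}$ span the same space as the
$(K\otimes K)^{-1}H_{m,i}$. Their limits are
$J^0_{ab}=\cD(A^{(a)},B^{(b)},1^{(r-a-b)})$. The coefficient of
$\partial^{r-m}$ in Talalaev's operator is a combination, with nonzero
coefficients, of the $x^ay^bJ^0_{ab}$ with $a+b=m$, plus terms linear in the
$J^0_{ab}$ with $a+b<m$. By induction on $m$ the $J^0_{ab}$ generate $\cG$, in
agreement with \cite{Y}. Applying the coproducts gives the algebra of
\cite{CFR}.

The highest vectors of $\mathcal H$ form an analytic bundle over $q>0$, on
which $H_*$ is analytic and self-adjoint. By Rellich's theorem \cite{Kato},
$H_*$ has an orthonormal eigenbasis analytic in $q>0$. This basis diagonalises
the $J_{ab}$ of every triangle whenever $H_*$ has simple spectrum. By
continuity it does so for all $q$, including $q=1$. By (\ref{est}), the chain
of hives of each basis vector is constant on $q\ge10\sqrt r$. This completes
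the proof of Theorem \ref{main}.

\medskip\noindent{\em Traces of degree at most five.} We write $\tr$ for traces
of matrices with commuting entries. Let $\mathcal C$ be the classical algebra
generated by the coefficients of all $\tr L^m$. Each of its homogeneous
elements is the symbol of an element of $\cG$. The invariants of two matrices
are generated by traces of words, and the traces of words of length at most
three lie in $\mathcal C$. Hence every invariant of $U(\gl_r)^{\otimes2}$ of
degree at most three lies in $\cG$. Moreover, the class modulo $\cG$ of an
invariant of degree four depends only on its symbol modulo $\mathcal C$. We
write $\equiv$ for both congruences, applied to the coefficients in $x,y$, and
denote such a class by its symbol.

Put $L'=\partial(L)=x^2A+y^2B$, $L''=x^3A+y^3B$ and $\alpha=\tr L'L'LL$.
Polarising $\tr L^4$ once and twice gives
\begin{equation}\label{pol}
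\tr L'L^3\equiv\tr L''L^3\equiv0,\qquad \tr L'LL'L\equiv-2\alpha .
\end{equation}
We have $\Tr L^4\equiv0$ at once. The difference
$\Tr(\partial+L)^5\cdot1-\Tr L^5$ has degree four and symbol $10\,\tr L'L^3$.
So $\Tr L^5\equiv0$ as well.

\medskip\noindent{\em Degree six.} Let $u_a=\Tr L^aL'L^{4-a}$. The terms with
five letters in $\Tr(\partial+L)^6\cdot1$ add up to $\sum_{a=0}^4(a+1)u_a$.
Write $w=w_1w_2w_3w_4$ for the word $L^{a-1}L'L^{4-a}$, and set $L^+=L'$,
$(L')^+=L''$. The commutation relations give
\begin{align*}
u_a-u_{a-1}=\sum_{i,j}[L_{ij},w_{ji}]
=\sum_{p=1}^4\Big(&\Tr(w_1\cdots w_{p-1})\,\Tr(w_p^+\cdots w_4)\\
&-\Tr(w_1\cdots w_p^+)\,\Tr(w_{p+1}\cdots w_4)\Big).
\end{align*}
Products of two nonempty traces are $\equiv0$, and an empty trace equals $r$.
By (\ref{pol}), the differences for $a=1,2,3,4$ are therefore
$-r\alpha,\,3r\alpha,\,-3r\alpha,\,r\alpha$. Also
$\sum_au_a=\partial(\Tr L^5)\equiv0$. It follows that
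$(u_0,\dots,u_4)\equiv r\alpha\,(0,-1,2,-1,0)$, and so
$\sum_a(a+1)u_a\equiv0$.

Among the terms with four letters, only the words containing $L'$ twice can
contribute. If $L'$ occupies the places $p<p'$, the word has coefficient
$p(p'+1)$, the number of ways to insert the two derivatives. These
coefficients add up to $31$ over the cyclically adjacent pairs of places, and
to $14$ over the other two pairs. Hence $\Tr L^6+31\alpha-28\alpha\equiv0$.
Since $\tr[L',L]^2\equiv-6\alpha$ and $[L',L]=xy(x-y)[A,B]$, the coefficients
of (\ref{six}) lie in $\cG$.

To see that the correction cannot be dropped, we compute a Poisson bracket.
Up to sign and simultaneous conjugation, the Hamiltonian flow of $\tr A^2B$ is
$\dot A=[B,A^2]$, $\dot B=0$. With $\Gamma=[A,B]$ this reads
$\dot A=-(A\Gamma+\Gamma A)$, and
\[
\frac{d}{dt}\tr\Gamma^2=-2\,\tr\big((A\Gamma+\Gamma A)[B,\Gamma]\big)
=-2\,\tr\big(A[B,\Gamma^2]\big)=-2\,\tr\Gamma^3 .
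\]
Every traceless matrix is a commutator of traceless matrices. So this is not
identically zero for $r\ge3$, either for $\gl_r$ or for $su(r)$. Therefore
$\Tr L^6$ does not commute with the coefficient of $x^2y$ in $\Tr L^3$.

Transposing the matrices of generators amounts, up to sign, to the
automorphism $e_{ab}\mapsto-e_{ba}$, so these commutation properties hold in
either convention. Traces of different Lax matrices (\ref{lax}) commute in all
degrees \cite{FM06}. The uncorrected Hamiltonians thus give a complete
commuting family for $su(4)$ and $su(5)$, and for no larger $su(r)$. Theorem
\ref{traces} is proved.

{\small
\begin{thebibliography}{99}
\bibitem{KM} M. Kapovich, J. Millson, The symplectic geometry of polygons in
Euclidean space, J. Differential Geom. {\bf44} (1996) 479.
\bibitem{BR} A. Ballesteros, O. Ragnisco, A systematic construction of
completely integrable Hamiltonians from coalgebras, J. Phys. A {\bf31} (1998)
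3791.
\bibitem{FM03} G. Falqui, F. Musso, Gaudin models and bending flows: a
geometrical point of view, J. Phys. A {\bf36} (2003) 11655.
\bibitem{FM06} G. Falqui, F. Musso, Quantisation of bending flows,
arXiv:nlin/0610003.
\bibitem{CFR} A. Chervov, G. Falqui, L. Rybnikov, Limits of Gaudin algebras,
quantization of bending flows, Jucys--Murphy elements and Gelfand--Tsetlin
bases, Lett. Math. Phys. {\bf91} (2010) 129; arXiv:0710.4971.
\bibitem{Y} O. Yakimova, Symmetrisation and the Feigin--Frenkel centre,
arXiv:1910.10204.
\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, Schubert calculus and
representations of the general linear group, J. Amer. Math. Soc. {\bf22}
(2009) 909.
\bibitem{Ry} L. Rybnikov, A proof of the Gaudin Bethe Ansatz conjecture, Int.
Math. Res. Not. (2020).
\bibitem{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov, A. Weekes, Crystals and
monodromy of Bethe vectors, Duke Math. J. {\bf169} (2020) 2337.
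\bibitem{MR} F. Musso, O. Ragnisco, Exact solution of the quantum
Calogero--Gaudin system and of its $q$-deformation, arXiv:solv-int/9910008.
\bibitem{CPV} N. Cramp\'e, L. Poulain d'Andecy, L. Vinet, The missing label of
$\mathfrak{su}_3$ and its symmetry, arXiv:2110.03521.
\bibitem{KT} A. Knutson, T. Tao, The honeycomb model of $GL_n({\bf C})$ tensor
products I, J. Amer. Math. Soc. {\bf12} (1999) 1055.
\bibitem{CRT} A. Chervov, L. Rybnikov, D. Talalaev, Rational Lax operators and
their quantization, arXiv:hep-th/0404106.
\bibitem{Sp} D. Speyer, Horn's problem, Vinnikov curves, and the hive cone,
Duke Math. J. {\bf127} (2005) 395.
\bibitem{KO} R. Kenyon, N. Ovenhouse, Eigenvalues of matrix products,
arXiv:2407.10786.
\bibitem{KZ} M. Karowski, A. Zapletal, Highest weight $U_q[sl(n)]$ modules and
invariant integrable $n$-state models with periodic boundary conditions,
arXiv:hep-th/9406116.
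\bibitem{IKR} A. Ilin, J. Kamnitzer, L. Rybnikov, Gaudin models and moduli
space of flower curves, arXiv:2407.06424.
\bibitem{NO} M. Nazarov, G. Olshanski, Bethe subalgebras in twisted Yangians,
Comm. Math. Phys. {\bf178} (1996) 483.
\bibitem{KS} A. Klimyk, K. Schm\"udgen, {\em Quantum Groups and Their
Representations}, Springer, 1997.
\bibitem{KRS} P. Kulish, N. Reshetikhin, E. Sklyanin, Yang--Baxter equation and
representation theory I, Lett. Math. Phys. {\bf5} (1981) 393.
\bibitem{CFRS} A. Chervov, G. Falqui, V. Rubtsov, A. Silantyev, Algebraic
properties of Manin matrices II: $q$-analogues and integrable systems, Adv.
Appl. Math. {\bf60} (2014) 25.
\bibitem{FFR} B. Feigin, E. Frenkel, N. Reshetikhin, Gaudin model, Bethe Ansatz
and critical level, Comm. Math. Phys. {\bf166} (1994) 27.
\bibitem{HL} P. H. Hai, M. Lorenz, Koszul algebras and the quantum MacMahon
master theorem, Bull. London Math. Soc. {\bf39} (2007) 667.
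\bibitem{CM} A. Chervov, A. Molev, On higher order Sugawara operators, Int.
Math. Res. Not. (2009); arXiv:0808.1947.
\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators},
Springer, 1966, Chapter II, \S6.
\end{thebibliography}}

\end{document}
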